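\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\ps}{\operatorname{ps}}
\newcommand{\Asat}{\mathcal A^{\operatorname{sat}}}

\title[Short proofs of extremality]{Short proofs of extremality for higher codimension cycles on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give short proofs of the six main results of Chen and Coskun on extremal cycles of higher codimension in $\BM_{g,n}$. These concern boundary strata of $\BM_g$ and $\BM_{0,n}$, hyperelliptic loci in $\BM_{3,1}$ and $\BM_4$, and infinite families of cycles in $\BM_{1,n}$ and $\BM_{2,n}$. The proofs use neither the linear independence of boundary strata nor the computation of any Chow ring. They also show that every stratum of $\BM_g$ obtained by adding loops and tails to a curve of positive genus is extremal.
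\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Write $\BM_{g,n}$ for the moduli space of stable $n$-pointed curves of genus $g$. This paper is about subvarieties of $\BM_{g,n}$ of codimension at least two that span extremal rays of the effective cone.

A prime divisor is extremal as soon as it is covered by curves that meet it negatively. Higher codimension requires other ideas, and a systematic study was begun by Chen and Coskun \cite{CC15}. Their results were extended to all strata of $\BM_{0,n}$ by Schaffler and Blankers \cite{Schaffler, Blankers}, and to all strata of rational tails type by Choi \cite{Choi}. Further extremal cycles appear in \cite{ChenTarasca, Mullane, Choi}. Our purpose is to give simpler proofs of the main results of \cite{CC15}, which we list in their original order.

\subsection*{Main Results}
\begin{enumerate}[label={\upshape(\roman*)}]
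\item In $\BM_g$ and in $\BM_{0,n}$, all boundary strata of codimension two are extremal (Theorems~\ref{thm:codim2} and~\ref{thm:genus0}).

\item A stratum of $\BM_g$ is extremal if its dual graph consists of a vertex of positive genus with loops and leaves attached (Theorem~\ref{thm:star}).

\item The strata of $\BM_{0,n}$ given by marked tails on an unmarked $\PP^1$ are extremal, as are all the other strata (Theorem~\ref{thm:genus0}).

\item The cones $\Eff^2(\BM_{1,n})$ for $n\geq 5$ and $\Eff^2(\BM_{2,n})$ for $n\geq 2$ have infinitely many extremal rays (Theorem~\ref{thm:infinite}).

\item The closure in $\BM_{3,1}$ of the locus of hyperelliptic curves marked at a Weierstrass point is extremal (Theorem~\ref{thm:hw}).

\item The closure in $\BM_4$ of the hyperelliptic locus is extremal (Theorem~\ref{thm:hyp4}).
\end{enumerate}

Statement (ii) contains the four families of graphs in \cite[\S 5]{CC15}. Those graphs have at most one loop or vertex of genus one, and in two of the families the number of edges is bounded in terms of the central genus. Statement (iii), in this generality, is due to \cite{Schaffler, Blankers}.

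The strategy of \cite{CC15}, developed further in \cite{Blankers, Choi}, is to confine \emph{all} terms of an effective decomposition to a known locus, and then to show that the cycle classes on that locus satisfy no unexpected relations. The second step carries most of the weight. For (i) it uses the results of Edidin \cite{Edidin} and Faber \cite{Faber} on codimension two classes, together with a criterion for cycles on a union of divisors. For (v) it requires the independence of thirteen classes.

For strata we instead locate \emph{one} term, which is enough, by means of a test family or a projection. In $\BM_g$, a single family proves (ii), and for $g\geq 3$ this leaves only two types of codimension two strata. In genus zero, three cross-ratios replace the weighted moduli spaces, injectivity theorems and induction of the earlier proofs. For (v), we cut down to a fibered surface, where the result follows from the negativity of the Weierstrass sections. For (iv) and (vi) we keep the plan of \cite{CC15} and shorten it: one self-intersection formula replaces two independence lemmas, and one parameter space replaces the separate treatment of smooth and singular quadrics. As in \cite{CC15}, these two proofs start from the extremal divisors of \cite{CC14} and from the nonvanishing of the hyperelliptic class on $\mathcal M_4$, respectively. The few additional cycles of \cite[\S 4]{CC15} that are not part of (i)--(vi) are not revisited.

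Sections~\ref{sec:prelim} and~\ref{sec:moduli} collect the tools. We then treat $\BM_{3,1}$ (Section~\ref{sec:31}), $\BM_g$ (Section~\ref{sec:g}), $\BM_{0,n}$ (Section~\ref{sec:0n}), and finally $\BM_{1,n}$ and $\BM_{2,n}$ (Section~\ref{sec:12n}).

\section{Preliminaries on effective cycles}
\label{sec:prelim}

We work over $\mathbb C$. Subvarieties are irreducible and cycles have real coefficients. Let $X$ be the projective coarse space of a smooth proper Deligne--Mumford stack. As in \cite{CC15}, we test numerical equivalence on $X$ with the intersection product. We write $N^r(X)$ for the space of numerical classes of codimension $r$, and $\Eff^r(X)$ for the cone of effective classes. Intersection numbers are computed on the stack; passing to the coarse space only rescales the class of each subvariety by a positive number.

If $T$ is complete of dimension $r$ and maps to $X$, and $W\subset X$ has codimension $r$, then $T\cdot W$ denotes the degree of the pullback of $[W]$. When the preimage of $W$ in $T$ is finite, we have $T\cdot W\geq 0$, with equality exactly when the preimage is empty.

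A \emph{decomposition} of a subvariety $Z\subset X$ is a relation
$$[Z]=a_1[W_1]+\cdots+a_l[W_l], \qquad a_i>0,$$
where the \emph{terms} $W_i$ are subvarieties of the same dimension as $Z$. Thus $Z$ is \emph{extremal} if every term of every decomposition has class proportional to $[Z]$. We call $Z$ \emph{rigid} if every such term equals $Z$. A rigid subvariety is extremal.

Both lemmas below are known. The first is \cite[Proposition 2.1]{CC15}, and the second is a cancellation trick used, for example, in \cite{ChenTarasca, Blankers}.

\begin{lemma}
\label{lem:dim}
Let $f: X\to Y$ be a morphism to a projective variety. Every term $W$ of a decomposition of $Z$ satisfies $\dim f(W)\leq \dim f(Z)$.
\end{lemma}

\begin{proof}
Put $d=\dim Z$ and $m=\dim f(Z)$. We may assume $m<d$. Take very ample classes $A$ on $X$ and $B$ on $Y$. The number $A^{d-m-1}\cdot (f^*B)^{m+1}\cdot [W]$ is nonnegative, and it is zero exactly when $\dim f(W)\leq m$. It vanishes for $Z$, hence for every term.
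\end{proof}

\begin{lemma}
\label{lem:one}
Delete from a decomposition of $Z$ some terms proportional to $[Z]$. If any terms remain, they are the terms of another decomposition of $Z$. Consequently, $Z$ is rigid (resp.\ extremal) if every decomposition has at least one term equal (resp.\ proportional) to $Z$.
\end{lemma}

\begin{proof}
The remaining sum equals $c[Z]$ for some $c$, and its degree with respect to an ample class shows that $c>0$.
\end{proof}

\section{Preliminaries on moduli spaces of curves}
\label{sec:moduli}

We use the standard notation $\lambda$, $\psi$, $\Delta_i$, $\Delta_{i;S}$, $\delta_i$, $\delta_{i;S}$, and write $\Delta$ and $\delta$ for the total boundary and its class. A component of a curve is \emph{rational} if its geometric genus is zero. An \emph{elliptic tail} is an unmarked connected subcurve of arithmetic genus one that meets the rest of the curve in one point.

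For a stable graph $\Gamma$, let $\xi_\Gamma: \BM_\Gamma=\prod_v \BM_{g_v,n_v}\to \BM_{g,n}$ be the gluing map. Its image is the \emph{stratum} $\Delta_\Gamma$, whose codimension is the number of edges. Each edge $e$ gives a summand of the normal bundle, with first Chern class $\nu_e=-\psi'-\psi''$, where $\psi',\psi''$ are the cotangent classes at the two branches of the node. The excess intersection formula \cite[Appendix A]{GP} reads
\begin{equation}
\label{eq:excess}
\xi_\Lambda^*\,\xi_{\Gamma*}\alpha=\sum_\Phi \xi_{\Phi\Lambda*}\Big(\xi_{\Phi\Gamma}^*\alpha\cdot\prod_e \nu_e\Big).
\end{equation}
The sum runs over isomorphism classes of stable graphs $\Phi$ with contractions onto $\Gamma$ and $\Lambda$ such that every edge survives in at least one of them. The product runs over the edges that survive in both, and $\xi_{\Phi\Gamma},\xi_{\Phi\Lambda}$ are the partial gluing maps.

For a family $T\to\BM_\Lambda$, this computes $T\cdot\Delta_\Gamma$ as follows. There is one contribution for each way of keeping some nodes on members of $T$ so that smoothing the others gives the graph $\Gamma$. It is a positive multiple of the product of the $\nu_e$ over the kept nodes that come from $\Lambda$, evaluated on the locus in $T$ where the other kept nodes are present. In our families these loci always have the expected dimension.

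We use two morphisms. For $g\geq 3$, or $g=2$ and $n\geq 1$, the first is
$$\ps:\BM_{g,n}\to\BM_{g,n}^{\ps},$$
which replaces elliptic tails by cusps \cite{HH, CTV}. Its target parameterizes pointed curves with only nodes and ordinary cusps, ample log canonical bundle and no elliptic tails. It is a smooth proper Deligne--Mumford stack with projective coarse space. The fiber of $\ps$ through a curve is obtained by varying its elliptic tails.

The second is the Torelli morphism $\tau:\BM_g\to\Asat_g$ to the Satake compactification \cite{Namikawa}. The class $\lambda$ is the pullback of an ample class under $\tau$. Two curves have the same image exactly when their normalizations have the same components of positive genus.

\begin{lemma}
\label{lem:torelli}
Let $W\subset\BM_g$ be a subvariety of codimension $r$. Suppose that for general $C\in W$ there is a stable curve $C'$ with $r$ nodes, no rational components and $\tau(C')=\tau(C)$. Then $W$ is a stratum, and $C$ and $C'$ have the same normalization.
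\end{lemma}

\begin{proof}
A stable curve whose components have geometric genera $g_v$ has $g-1+\sum_v(1-g_v)$ nodes. So if $C$ has $j$ rational components, it has $r+j$ nodes. Curves with $r+j$ nodes have codimension $r+j$. Hence $j=0$ and $W$ is a stratum.
\end{proof}

\section{The effective cone of $\BM_{3,1}$}
\label{sec:31}

Let $H\subset\BM_3$ be the hyperelliptic divisor, of class $9\lambda-\delta_0-3\delta_1$ \cite[\S 3.H]{HM}. We recall why it is rigid. A general pencil of curves of type $(2,4)$ on $\PP^1\times\PP^1$ has $(\lambda,\delta_0,\delta_1)=(3,28,0)$, so it has degree $-1$ on $H$. These pencils sweep out a dense subset of $H$, so they have nonnegative degree on every other prime divisor, and Lemma~\ref{lem:one} applies.

Let $HW\subset\BM_{3,1}$ be the closure of the locus of hyperelliptic curves marked at a Weierstrass point, and let $\pi:\BM_{3,1}\to\BM_3$ forget the point.

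\begin{theorem}
\label{thm:hw}
The subvariety $HW$ is rigid, hence extremal in $\Eff^2(\BM_{3,1})$.
\end{theorem}

\begin{proof}
If not, Lemma~\ref{lem:one} gives a decomposition $[HW]=\sum a_i[W_i]$ with all $W_i\neq HW$. As in \cite{CC15}, pushing forward to $\BM_3$ and using the rigidity of $H$ shows that each term satisfies $\pi(W_i)=H$ or $\dim\pi(W_i)=4$.

We cut this relation down to curves. Let $V\subset\BM_3$ be the open set of curves that are smooth or of the form $E\cup C$, with $E$ and $C$ smooth of genera one and two. Then $\dim\tau(\BM_3\setminus V)=3$ and $\dim\tau(H)=5$. Let $S\subset\BM_3$ be the preimage under $\tau$ of the intersection of four general hyperplanes. Then $S\subset V$, and by Bertini's theorem $B=S\cap H$ is a complete irreducible curve. Its general member is smooth, and $\lambda\cdot B>0$. Intersecting $HW$ and $W_i$ with $\pi^{-1}(S)$ gives effective one-cycles $\gamma\neq 0$ and $\gamma_i$ with
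\begin{equation}
\label{eq:curves}
[\gamma]=\sum a_i[\gamma_i].
\end{equation}
Since $HW\cap\Delta$ and $HW\cap W_i$ have dimension at most four, no component of $\gamma$ lies in $\Delta$ and no component of $\gamma_i$ lies in $HW$.

Choose a smooth finite cover $B'\to B$ that carries the family of stable curves $X\to B'$, and over which the Weierstrass points form sections $w_1,\ldots,w_8$. The sections are disjoint and avoid the nodes. In a fiber $E\cup C$, three of them meet $E$ and five meet $C$. As the family is not isotrivial, $w_j^2<0$ by Arakelov's theorem \cite{Arakelov}.

The class $2\psi-\delta_{1;\{1\}}$ also has degree $2+1=3$ on $E$ and $6-1=5$ on $C$. On the generic fiber it is linearly equivalent to $\sum w_j$, because $\sum w_j\sim 4g^1_2\sim 2K$. By Zariski's lemma, the two classes differ numerically on $X$ by a multiple of a fiber. Since $\lambda\cdot B>0$, there is a constant $c$ such that the class
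$$L=2\psi-\delta_{1;\{1\}}-c\lambda$$
on $\BM_{3,1}$ pulls back to the numerical class of $\sum w_j$ on $X$.

Each component of $\gamma$ is the image of some $w_j$, so $L\cdot\gamma<0$. If $\pi(W_i)=H$, the components of $\gamma_i$ are images of curves on $X$ other than the $w_j$, so $L\cdot\gamma_i\geq 0$. If $\dim\pi(W_i)=4$, they are components of fibers of $\pi$ over $V$. On these $L$ has degree $8$, $3$ or $5$, so again $L\cdot\gamma_i\geq0$. This contradicts \eqref{eq:curves}.
\end{proof}

\section{The effective cones of $\BM_g$}
\label{sec:g}

Call a stable graph a \emph{star} if it has a vertex of positive genus, the \emph{center}, such that every edge is a loop at the center or joins the center to a leaf. The extremality of boundary divisors is classical, so we consider stars with at least two edges. The test family below is that of \cite[\S 5]{CC15}, with any number of moving elliptic tails in place of one.

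\begin{theorem}
\label{thm:star}
If $\Gamma$ is a star with $r\geq 2$ edges, then $\Delta_\Gamma$ is rigid, hence extremal in $\Eff^r(\BM_g)$.
\end{theorem}

\begin{proof}
Let $g_0$ be the genus of the center, let $g_1,\ldots,g_s$ be the genera of the leaves of genus at least two, and put $k=r-s$. Let $\Gamma_u$ be the star with this center and these $s$ leaves, together with $u$ leaves of genus one and $k-u$ loops. Then $\Gamma=\Gamma_t$ for some $t$. Let $m$ be the number of moduli of a tuple $\mathbf C=(C_0,\ldots,C_s)$ of smooth curves of genera $g_0,\ldots,g_s$, so that
\begin{equation}
\label{eq:mu}
\dim\tau(\Delta_{\Gamma_u})=m+u.
\end{equation}
For each $\mathbf C$, fix $r$ distinct points on $C_0$. Attach to them $C_1,\ldots,C_s$, each at a moving point, and $k$ moving elliptic tails $E_1,\ldots,E_k$. This gives an $r$-dimensional family
$$T_{\mathbf C}=C_1\times\cdots\times C_s\times(\BM_{1,1})^k\longrightarrow\BM_g.$$

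Suppose that we keep $r$ nodes of a member of $T_{\mathbf C}$, smooth the others, and obtain a curve with no rational component. We cannot have kept both nodes on a singular $E_i$, so we have kept exactly one node on each of the $r$ tails. Keeping the attaching node gives a leaf, and keeping the singular point of $E_i$ gives a loop at the center. The resulting graph is therefore some $\Gamma_u$. Thus:
\begin{itemize}
\item[$(*)$] a stratum of codimension $r$ that meets $T_{\mathbf C}$ and has no vertex of genus zero is one of the $\Delta_{\Gamma_u}$.
\end{itemize}
By \eqref{eq:excess}, the same description shows that every contribution to $T_{\mathbf C}\cdot\Delta_\Gamma$ is a positive multiple of $(-1)^t\prod_{j=1}^s(2-2g_j)$. Hence $T_{\mathbf C}\cdot\Delta_\Gamma\neq0$. So any decomposition of $\Delta_\Gamma$ has a term $W$ that meets $T_{\mathbf C}$ for a Zariski dense set of $\mathbf C$. By Lemma~\ref{lem:one} it suffices to show that $W=\Delta_\Gamma$.

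The Torelli image of a member of $T_{\mathbf C}$ depends only on the moduli point $(\mathbf C,E_1,\ldots,E_k)$, and determines it up to finitely many choices. Let $\Sigma$ be the locus of those moduli points whose image lies in $\tau(W)$. Since $\ps$ lowers the dimension of $\Delta_\Gamma$ by $t$, Lemma~\ref{lem:dim} shows that every nonempty fiber of $\ps|_W$ has dimension at least $t$. The fiber of $\ps$ through a member of $T_{\mathbf C}$ is obtained by varying $E_1,\ldots,E_k$. So $\Sigma$ has fibers of dimension at least $t$ over a dense set of $\mathbf C$. Applying Lemma~\ref{lem:dim} to $\tau$, we get
$$m+t\leq\dim\Sigma\leq\dim\tau(W)\leq\dim\tau(\Delta_\Gamma)=m+t.$$
Therefore $\Sigma$ dominates $\tau(W)$. A general curve in $W$ thus has the Torelli image of a member of some $T_{\mathbf C}$, which is also the image of a curve with dual graph one of the $\Gamma_u$. By Lemma~\ref{lem:torelli}, $W$ is a stratum with no vertex of genus zero. By $(*)$ we have $W=\Delta_{\Gamma_u}$ for some $u$, and \eqref{eq:mu} gives $u=t$.
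\end{proof}

\begin{theorem}
\label{thm:codim2}
For $g\geq2$, all strata of codimension two are extremal in $\Eff^2(\BM_g)$.
\end{theorem}

\begin{proof}
The case $g=2$ is classical. The space $N^2(\BM_2)$ is a plane, and the two strata are orthogonal to the nonzero nef classes $\lambda$ and $11\lambda-\delta$, respectively \cite{CH}. Let $g\geq3$. A stratum $Z$ of codimension two whose graph is not a star is of one of the following two types.

\smallskip
\emph{Two components, of genera $g_1,g_2\geq1$, meeting twice.} Fix a decomposition of $Z$. Take general pointed curves $(C_i,q_i)$ of genus $g_i$. Glue $q_1$ to $q_2$, and glue a moving point $p_1\in C_1$ to a moving point $p_2\in C_2$. This gives a family over $T=C_1\times C_2$ with two nonseparating nodes $p$ and $q$. The classes $-\nu_p$ and $-\nu_q$ are ample, being sums of pullbacks from the factors of degrees $(2g_1-1,2g_2-1)$ and $(1,1)$. The only other nodes are separating, and they occur along the curves $B_i=\{p_i=q_i\}$. By \eqref{eq:excess}, $T\cdot Z$ is a positive multiple of $\nu_p\cdot\nu_q>0$. So some term $W$ has $T\cdot W>0$.

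Now $\tau(T)$ is a general point of $\tau(Z)$ and lies in $\tau(W)$. Hence $\tau(W)\supset\tau(Z)$, and equality holds by Lemma~\ref{lem:dim}. By Lemma~\ref{lem:torelli}, $W$ is a stratum with vertices of genera $g_1$ and $g_2$. If $W\neq Z$, its graph has one loop and one separating edge. Then \eqref{eq:excess} expresses $T\cdot W$ as a nonnegative combination of the negative numbers $\nu_p\cdot B_i$ and $\nu_q\cdot B_i$, which is impossible. So $W=Z$, and $Z$ is rigid by Lemma~\ref{lem:one}.

\smallskip
\emph{A singular elliptic tail on a curve of genus $g-1$.} Let
$$\xi:\BM_{g-1,1}\times\BM_{1,1}\to\Delta_1$$
be the gluing map, so that $Z$ is the image of a fiber over $\BM_{1,1}$. The coarse space of $\BM_{1,1}$ is $\PP^1$. Hence an effective divisor on the product is equivalent to a nonnegative combination of this fiber and of prime divisors $D\times\BM_{1,1}$. Given a decomposition of $Z$, replace each term contained in $\Delta_1$ by the image of such a combination. It suffices to show that all terms now equal $Z$. If not, Lemma~\ref{lem:one} gives a decomposition in which each term $W$ either is not contained in $\Delta_1$ or has the form $\xi(D\times\BM_{1,1})$.

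Let $T=C\times\BM_{1,1}$ be a general fiber of $\BM_{g-1,1}\times\BM_{1,1}\to\BM_{g-1}$. By \eqref{eq:excess}, $T\cdot Z$ is a positive multiple of $2-2(g-1)<0$. If $W\not\subset\Delta_1$, then $\dim\xi^{-1}(W)\leq 3g-6=\dim\BM_{g-1}$, so $\xi^{-1}(W)\cap T$ is finite and $T\cdot W\geq0$. If $W=\xi(D\times\BM_{1,1})$, then $D$ does not dominate $\BM_{g-1}$, because $\dim\tau(W)\leq\dim\tau(Z)=3g-6$ by Lemma~\ref{lem:dim}. The members of $T$ have only one elliptic tail, so $T$ misses $W$. Thus $T\cdot W\geq 0$ for every term, a contradiction.
\end{proof}

We turn to the closure $H_4\subset\BM_4$ of the hyperelliptic locus. Let $\lambda_i$ denote the Chern classes of the Hodge bundle. We use the known facts that $\lambda_3\lambda_4$ vanishes on the boundary of $\BM_4$ and has nonzero degree on $H_4$ \cite[\S 0.4 and Corollary 2]{FP}.

\begin{theorem}
\label{thm:hyp4}
The subvariety $H_4$ is rigid, hence extremal in $\Eff^2(\BM_4)$.
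\end{theorem}

\begin{proof}
Let $P=\PP^9\times\PP^{19}$ parameterize pairs $(Q,R)$ of a quadric and a cubic in $\PP^3$. Let $U\subset P$ be the open set where $Q\cap R$ is a curve with at worst nodes and ordinary cusps. We claim that $P\setminus U$ has codimension at least three. It is enough to see that a worse singularity at a given $x\in\PP^3$ imposes at least six conditions. Suppose first that $Q$ passes through $x$ (one condition) and is smooth there. Cubics induce all $3$-jets on $Q$ at $x$, so a singularity worse than a cusp imposes five more conditions. Suppose next that $Q$ is singular at $x$ and $x\in R$ (five linear conditions). The general such intersection has a node at $x$, so a worse singularity imposes one more. This proves the claim.

The curves $Q\cap R$ over $U$ have very ample dualizing sheaf $\OO(1)$, and hence no elliptic tails. They define a morphism $\phi:U\to\BM_4^{\ps}$ whose image contains every smooth nonhyperelliptic curve. The image misses $\ps(H_4)$, because very ampleness of the dualizing sheaf is an open condition. A curve in the image determines its canonical model up to $\mathrm{PGL}_4$, and the model determines $Q$, and also $R$ modulo $Q$. So the nonempty fibers of $\phi$ have dimension $15+4=\dim P-9$. In particular, preimages under $\phi$ of subvarieties of codimension two have codimension at least two.

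Take a decomposition $[H_4]=\sum a_i[W_i]$. Pairing with $\lambda_3\lambda_4$ shows that some term, say $W_1$, is not contained in $\Delta$. If $W_1\neq H_4$, then $W_1$ contains a smooth nonhyperelliptic curve, represented by some $u\in U$. A general complete intersection surface $S\subset P$ through $u$ lies in $U$ and meets each $\phi^{-1}(\ps(W_i))$ in a finite set. This gives the contradiction
$$0=S\cdot\ps_*[H_4]=\sum a_i\,S\cdot\ps_*[W_i]\geq a_1\,S\cdot\ps_*[W_1]>0.$$
So $W_1=H_4$, and Lemma~\ref{lem:one} applies.
\end{proof}

\section{The effective cones of $\BM_{0,n}$}
\label{sec:0n}

Let $\Gamma$ be a stable tree of genus zero with $n$ markings. Each vertex $v$ divides the markings into \emph{branches}, one for each edge or marking at $v$. Choose a set $I_v$ containing one marking from each branch. The forgetful maps $\pi_v:\BM_{0,n}\to\BM_{0,I_v}$ restrict to the projections of $\Delta_\Gamma\cong\prod_v\BM_{0,I_v}$.

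\begin{theorem}
\label{thm:genus0}
Every stratum $\Delta_\Gamma\subset\BM_{0,n}$ is extremal.
\end{theorem}

\begin{proof}
Call $v$ \emph{large} if $|I_v|\geq4$, and put $M=\prod_{v\text{ large}}\BM_{0,I_v}$. The map $(\pi_v):\BM_{0,n}\to M$ is an isomorphism on $\Delta_\Gamma$. Pushing forward shows that any decomposition of $\Delta_\Gamma$ has a term $W$ that dominates $M$. By Lemma~\ref{lem:one} it suffices to prove that $[W]=[\Delta_\Gamma]$.

Let $C\in W$ be general and let $v$ be large. Since $\pi_v(C)$ is smooth, it is a component of $C$. Let $x_j$ be the image of the $j$th marked point under the retraction of $C$ onto this component. The $x_i$ with $i\in I_v$ are distinct. We claim that $x_j=x_i$ whenever $j\neq i$ lies in the branch of $i\in I_v$.

Choose three more elements $a,b,c\in I_v$, and the coordinate in which $(x_i,x_a,x_b)=(\infty,0,1)$. The cross-ratios of $\{i,j,a,b\}$, $\{i,j,a,c\}$ and $\{i,j,b,c\}$ are morphisms $\BM_{0,n}\to\PP^1$ whose values at $C$ are
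$$x_j,\qquad \frac{x_j}{x_c},\qquad \frac{x_j-1}{x_c-1}.$$
They are constant on $\Delta_\Gamma$, because an edge of $\Gamma$ separates $i,j$ from $a,b,c$. By Lemma~\ref{lem:dim} they are constant on $W$. But $x_c$ is not constant on $W$, since $W$ dominates $M$. Hence $x_j\in\{0,\infty\}\cap\{1,\infty\}$, which proves the claim.

By the claim, for each edge of $\Gamma$ at a large vertex, $C$ has a node that separates the markings in the same way. So $W\subset\Delta_{\Gamma'}$, where $\Gamma'$ is obtained from $\Gamma$ by contracting all other edges. Write $\Delta_{\Gamma'}=M\times Y$, where $Y$ is the product of the factors belonging to the remaining vertices of $\Gamma'$. The projection to $Y$ extends to $\BM_{0,n}$ as a product of forgetful maps, and it sends $\Delta_\Gamma$ to a point. By Lemma~\ref{lem:dim} it sends $W$ to a point as well. Thus $W$ and $\Delta_\Gamma$ are both fibers of $M\times Y\to Y$, and they have the same class.
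\end{proof}

\section{The effective cones of $\BM_{1,n}$ and $\BM_{2,n}$}
\label{sec:12n}

For $m\geq3$, the cone $\Eff^1(\BM_{1,m})$ has infinitely many extremal rays spanned by prime divisors \cite[Theorem 1.1]{CC14}. Following \cite{CC15}, we attach a moving tail to these divisors.

\begin{theorem}
\label{thm:infinite}
The cones $\Eff^2(\BM_{1,n})$ for $n\geq5$ and $\Eff^2(\BM_{2,n})$ for $n\geq2$ have infinitely many extremal rays.
\end{theorem}

\begin{proof}
Let $Y=\BM_{1,m}$ with $m\geq3$, and let $(F,X)$ be either $(\BM_{0,4},\BM_{1,m+2})$ or $(\BM_{1,1},\BM_{2,m-1})$. Let $\xi:Y\times F\to X$ be the gluing map and $p:Y\times F\to Y$ the projection.

We first show that $\xi_*p^*:N^1(Y)\to N^2(X)$ is injective. Let $c>0$ be the degree on $F$ of the cotangent class at the node. In genus one, a curve has at most one node of the type created by $\xi$, so \eqref{eq:excess} gives $p_*\xi^*\xi_*p^*D=-cD$, which suffices. In genus two there is one more term, from curves with two elliptic tails:
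$$p_*\xi^*\xi_*p^*D=-cD+(D\cdot R)\,D_0.$$
Here $D_0=\Delta_{1;\emptyset}\subset Y$, and $R\cong\BM_{1,1}$ is the curve in $D_0$ obtained by varying the elliptic tail. Since $D_0\cdot R=-c$, the right side has degree $-2c\,(D\cdot R)$ on $R$. If the right side vanishes, we get $D\cdot R=0$ and then $D=0$.

In genus two, let $f=\ps$. In genus one, let $f$ be Hassett's reduction morphism \cite{Hassett} that gives weight $\frac13$ to the three markings on the tail and weight $1$ to the others. Its fibers of positive dimension are the curves $\xi(\{y\}\times F)$. In both cases, the subvarieties $W$ of codimension two with $\dim f(W)<\dim W$ are exactly the $\xi(D\times F)$, where $D\subset Y$ is a prime divisor. Indeed, if the general member of such a $W$ has only one tail contracted by $f$, then $W$ contains the curve $\xi(\{y\}\times F)$ through it. Otherwise $W$ is the stratum $\xi(D_0\times F)$ of curves with two elliptic tails.

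Now let $D\subset Y$ be an extremal prime divisor. By Lemma~\ref{lem:dim}, every term of a decomposition of $\xi(D\times F)$ has the form $\xi(D_i\times F)$. By injectivity, the $D_i$ are the terms of a decomposition of $D$, so their classes are proportional to $[D]$. Hence $\xi(D\times F)$ is extremal. By injectivity again, distinct rays of $\Eff^1(Y)$ give distinct rays of $\Eff^2(X)$.
\end{proof}

\end{document}
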